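\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,theorem}

\newcommand{\point}{\refstepcounter{subsection}\medbreak\noindent{\bf\thesubsection.\ }}
\newcommand{\zeropoint}{\setcounter{subsection}{-1}}
\theorembodyfont{\sl}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Unit}{\mathbf 1}
\newcommand{\Sets}{\textsl{Sets}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tens}{{\textstyle\bigotimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Algebrads and Symmetric Operads\\ without the Composition Product}
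\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Durov's theorem that algebrads on the object
classifier over an arbitrary vectoid are the same as symmetric operads. The
composition product of symmetric sequences is neither constructed nor
computed. Instead, the monad axioms are evaluated on monomials, where they
become the operad axioms. The other theorem of the same work, on completeness
of the category of modules over a monad on sets, is given a short proof as well.
\end{abstract}

\section{Vectoids, algebrads and operads}

In this section we fix the language needed for the main theorem of Durov's
work \cite[5.14]{Du}: {\em algebrads on the object classifier over a vectoid
$\sA$ are the symmetric operads in~$\sA$}.

One may think of the object classifier as a ring of power series in a
variable~$X$ with coefficients in~$\sA$. Its endomorphisms are the
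substitutions $X\mapsto P$, and an algebrad is a monad among them. The usual
way to reach operads is to transport composition of endomorphisms to a
monoidal structure on symmetric sequences, compute this structure, and unwind
the axioms of a monoid in it.

We leave composition among functors, where it is strictly associative. Every
object is a colimit of monomials $M\cdot X^J$, and the effect of a substitution
on a monomial is known in advance. Evaluating the two sides of the monad
associativity law on monomials takes one line each, \eqref{eq:left} and
\eqref{eq:right}, and gives the two sides of the operad associativity law.

The proof occupies Sections~\ref{s:class} and~\ref{s:main}. It relies only on
the Yoneda lemma, interchange of colimits and Mac Lane's coherence theorem.
Section~\ref{s:compl} is independent of it and treats the other theorem
of~\cite{Du}. Earlier work is discussed in \ref{p:hist.compl} and~\ref{p:hist}.

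\point (Conventions.)
All $\otimes$-categories are symmetric monoidal, and all $\otimes$-functors
are strong symmetric monoidal. Their coherence isomorphisms are omitted, so
that $\bigotimes_{k\in K}Y_k$ makes sense for any finite set~$K$. We write
$Y^K$ for $\bigotimes_{k\in K}Y$; it is functorial for bijections of~$K$.

Let $\BB$ be the (essentially small) groupoid of finite sets and bijections,
and $*$ a one-element set. For a family $\bJ=(J_k)_{k\in K}$ of finite sets,
i.e.\ an object of $\BB^K$, put $|\bJ|:=\bigsqcup_kJ_k$. A presheaf is
{\em continuous\/} if it turns small colimits into limits.

\begin{Def} (Vectoids.)
A {\em vectoid\/} is a $\otimes$-category such that: {\rm V1)}~small colimits
exist; {\rm V2)}~$\otimes$ preserves them in each argument; {\rm V3)}~finite
limits exist; {\rm V4)}~epimorphisms are universally effective and equivalence
relations are effective; {\rm V5)}~there is a small set of generators;
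{\rm V6)}~continuous presheaves of sets are representable. A category
satisfying {\rm V1)} and {\rm V6)} is called {\em complete}.
\end{Def}

\point (Vectoids over $\sA$.)
A morphism of vectoids is given by its inverse image, a cocontinuous
$\otimes$-functor in the opposite direction; the right adjoint exists by~V6).
We work with inverse images throughout.

Thus a {\em vectoid over~$\sA$} is a vectoid $\sC$ with a cocontinuous
$\otimes$-functor $c:\sA\to\sC$. We write $M\cdot Y:=c(M)\otimes Y$, and
likewise for morphisms. An {\em $\sA$-functor\/} is a cocontinuous
$\otimes$-functor $S$ between such vectoids, together with a
$\otimes$-isomorphism $Sc\cong c$. An {\em $\sA$-transformation\/}
$\theta:S\to S'$ is a $\otimes$-natural transformation compatible with these
isomorphisms. In particular,
\begin{equation}\label{eq:linear}
S(M\cdot Y^J)=M\cdot(SY)^J,\qquad
\theta_{M\cdot Y^J}=1\cdot(\theta_Y)^J .
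\end{equation}

\begin{Def}\label{def:algebrad} (Algebrads.)
An {\em object classifier over~$\sA$} is a vectoid $\sQ$ over $\sA$ with an
object $X$ such that, for every vectoid $\sC$ over $\sA$, evaluation at $X$ is
an equivalence from the category of $\sA$-functors $\sQ\to\sC$ and
$\sA$-transformations to~$\sC$.

A {\em $\sQ_o$-algebrad over~$\sA$} is a monad $(T,\mu,\varepsilon)$ on $\sQ$
in which $T$ is an $\sA$-functor and $\mu$, $\varepsilon$ are
$\sA$-transformations. Morphisms of algebrads are the $\sA$-transformations
which are morphisms of monads.
\end{Def}

The classifier is unique up to equivalence; in \cite{Du} it is denoted by
$\sQ_o\boxtimes\sA$ or $q_o\sA$. Passing to inverse images reverses the order
of composition, which does not affect the notion of a monad.

\begin{Def} (Operads.)
A {\em symmetric operad\/} in $\sA$ is a functor $P:\BB\to\sA$ with a morphism
$e:\Unit\to P(*)$ and, for all finite families $\bJ=(J_k)_{k\in K}$, morphisms
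\[
\gamma_\bJ:P(K)\otimes P[\bJ]\to P(|\bJ|),\qquad
\text{where }P[\bJ]:=\tens_kP(J_k),
\]
subject to the following conditions.
\begin{itemize}
\item[\rm O1)] The $\gamma_\bJ$ are natural for bijections of each $J_k$, and
for reindexing of the family along bijections of~$K$.
\item[\rm O2)] $\gamma_{(J)}\circ(e\otimes1)=\id_{P(J)}$ and
$\gamma_{(*)_{k\in K}}\circ(1\otimes e^K)=\id_{P(K)}$.
\item[\rm O3)] Let $\bI$ be a family indexed by $|\bJ|$, and $\bI_k$ its
restriction to~$J_k$. Then
\[
\gamma_\bI\circ(\gamma_\bJ\otimes1)=
\gamma_{(|\bI_k|)_{k\in K}}\circ\bigl(1\otimes\tens_k\gamma_{\bI_k}\bigr)
\]
as morphisms $P(K)\otimes P[\bJ]\otimes P[\bI]\to P(|\bI|)$.
\end{itemize}
Morphisms of operads are natural transformations preserving $e$ and~$\gamma$.
\end{Def}

This is the classical definition \cite{May,Kelly}, with no restriction on
$P(\varnothing)$. To recover its usual form, restrict to the sets
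$\{1,\dots,n\}$, let a permutation $\sigma$ act on the right by
$P(\sigma^{-1})$, and order $|\bJ|$ lexicographically. The two halves of O1)
then become the two equivariance axioms.

\section{Completeness of module categories}\label{s:compl}

\zeropoint\point
Let $\Sigma$ be any monad on $\Sets$. Our aim here is to show that the
category $\Sets^\Sigma$ of its modules is complete. Denote by $L$ the free
module functor, and identify the elements of a module $N$ with morphisms
$L(*)\to N$.

\point (Colimits.)
We recall the standard argument, cf.~\cite{Linton}. A {\em congruence\/} on
$N$ is an equivalence relation $R$ which is a submodule of $N\times N$. A
choice of representatives splits the fork $R\rightrightarrows N\to N/R$ in
$\Sets$, so every functor preserves this cokernel. Hence $N/R$ is a module,
and is the cokernel in $\Sets^\Sigma$ as well.

Kernel pairs are congruences, and so are intersections of congruences.
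Therefore any set of relations can be imposed on $N$ universally, by a
surjective homomorphism. In particular cokernels exist and are surjective. The
colimit of a diagram $(N_i)$ is obtained from $L(\bigsqcup N_i)$ by imposing
the relations which make the maps from the $N_i$ a cocone of homomorphisms.

\point (Representability.)
Let $F$ be a continuous presheaf, and $M:=F(L(*))$. An element $x\in F(N)$
defines a map $\hat x:N\to M$, $n\mapsto F(n)x$. By continuity $F(LV)=M^V$ for
any set $V$, the identification being restriction of $\hat x$ to the
generators. Let $u\in F(LM)$ correspond to $\id_M$; then $\hat u$ is
surjective. Put
\[
R:=\{(s,t)\in LM\times LM:\hat u(s)=\hat u(t)\}.
\]
The two projections extend to homomorphisms $LR\rightrightarrows LM$, which
pull $u$ back to the same element of $F(LR)=M^R$. So if $q:LM\to N$ is their
cokernel, then $u=F(q)v$ for some $v\in F(N)$, and $\hat u=\hat v\circ q$. The
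map $\hat v$ is surjective because $\hat u$ is. It is injective because $q$ is
surjective and identifies every pair in~$R$.

Thus the morphism $\Hom(-,N)\to F$ defined by $v$ is bijective at $L(*)$. Both
presheaves are continuous. Hence it is bijective at free modules, and then at
cokernels of pairs of morphisms between free modules, i.e.\ at all modules.
We obtain \cite[2.13]{Du}:

\begin{Th}
For every monad $\Sigma$ on $\Sets$, the category $\Sets^\Sigma$ is complete.
\end{Th}

\point\label{p:hist.compl}
Results of this type go back to \cite{Rattray,BTWW}. The method above is the
one behind Freyd's adjoint functor theorems \cite{Freyd}, with a single
cokernel in place of a colimit over all quotients. Unlike in \cite{Du}, no
action of $\Sigma$ on $M$ has to be defined, and no module axioms have to be
verified for it.

\section{Monomials and the object classifier}\label{s:class}

\zeropoint\point
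From now on $\sA$ is an arbitrary vectoid. In this section we construct the
object classifier over~$\sA$, and record the two formulas
\eqref{eq:expand} and \eqref{eq:theta} which will be used afterwards.

\point (The category $\sQ$.)
Let $\sQ$ be the category of functors $\BB\to\sA$, with the tensor product
\begin{equation}\label{eq:cauchy}
\bigl(\tens_{k\in K}F_k\bigr)(I):=
\bigsqcup_{f:I\to K}\tens_{k\in K}F_k(f^{-1}k).
\end{equation}
Its constraints are those of $\sA$ combined with reindexing of the coproduct:
to map $I$ to $\bigsqcup_{l\in\Lambda}K_l$ is to map it to $\Lambda$, and then
to map the fibre over each $l$ to~$K_l$. This product is cocontinuous in each
argument.

Let $c(M)$ take the value $M$ on the empty set, and let $X$ take the value
$\Unit$ on one-element sets, all other values being initial. Then
$c:\sA\to\sQ$ is a cocontinuous $\otimes$-functor.

\point\label{p:mono} (Monomials.)
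By \eqref{eq:cauchy}, the value of the {\em monomial\/} $M\cdot X^J$ on $I$ is
a coproduct of copies of $M$ indexed by the bijections $I\to J$. By Yoneda,
restriction to the copy indexed by $\id_J$ gives
\begin{equation}\label{eq:yoneda}
\Hom_\sQ(M\cdot X^J,F)=\Hom_\sA(M,F(J)).
\end{equation}
Write $\br b:M\cdot X^J\to F$ for the morphism corresponding to
$b:M\to F(J)$, and put $\iota_J:=\br{\id_{F(J)}}$. Then
\[
\br b=\iota_J\circ(b\cdot1),\qquad
u\circ\br b=\br{u_J\circ b}\quad\text{for }u:F\to G .
\]

Let $M_d$ and $J_d$ depend functorially on an object $d$ of some groupoid.
Since \eqref{eq:yoneda} is natural in $M$ and $J$, the morphisms
$\br{b_d}:M_d\cdot X^{J_d}\to G$ form a cocone exactly when the
$b_d:M_d\to G(J_d)$ are natural in~$d$. In particular, cocones
$F(J)\cdot X^J\to G$ are the same as morphisms $F\to G$, i.e.
\begin{equation}\label{eq:dense}
F=\varinjlim_{J\in\BB}F(J)\cdot X^J,\qquad\text{with cocone }\iota_J .
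\end{equation}

\point ($\sQ$ is a vectoid.)
Limits and colimits in $\sQ$ are computed pointwise, so V1), V3) and V4) are
inherited from~$\sA$. We have already noted V2). By \eqref{eq:yoneda}, the
monomials whose coefficients are generators of $\sA$ generate~$\sQ$.

For V6), let $H$ be a continuous presheaf on~$\sQ$. The continuous presheaf
$M\mapsto H(M\cdot X^J)$ on $\sA$ is represented by an object $F(J)$,
functorially in $J\in\BB$. Now \eqref{eq:dense} gives
$H(G)=\varprojlim_J\Hom(G(J),F(J))=\Hom(G,F)$, naturally in~$G$.

\point (Expansion in monomials.)
Let $S:\sQ\to\sC$ be an $\sA$-functor and $Y:=SX$. Both $S$ and $\otimes$
preserve the colimits \eqref{eq:dense}, whence
\begin{equation}\label{eq:expand}
M\cdot\tens_{k\in K}SF_k=
\varinjlim_{\bJ\in\BB^K}\bigl(M\otimes\tens_kF_k(J_k)\bigr)\cdot Y^{|\bJ|},
\end{equation}
with cocone $1\cdot\bigotimes_kS\iota_{J_k}$. The simplest case is
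$SF=\varinjlim_JF(J)\cdot Y^J$.

\point\label{p:exist} (Every object is the image of $X$.)
Conversely, given $Y$ in a vectoid $\sC$ over $\sA$, define a cocontinuous
functor by $SF:=\varinjlim_JF(J)\cdot Y^J$. By \eqref{eq:cauchy},
$S(\bigotimes_kF_k)$ is a colimit over the groupoid of pairs $(I,f:I\to K)$.
Taking fibres identifies this groupoid with $\BB^K$. So $S(\bigotimes_kF_k)$
and $\bigotimes_kSF_k$ are both colimits of the diagram
$\bJ\mapsto(\bigotimes_kF_k(J_k))\cdot Y^{|\bJ|}$.

The resulting isomorphisms commute with permuting and regrouping the factors,
because on both cocones these operations just permute and regroup the members
of~$\bJ$. Hence $S$ is a $\otimes$-functor. Empty and one-element sets have no
non-trivial automorphisms, so $Sc\cong c$ as $\otimes$-functors, and
$SX\cong Y$.

\point\label{p:ff} (Transformations are determined at $X$.)
Let $S,S':\sQ\to\sC$ be $\sA$-functors and $u:SX\to S'X$ a morphism. By
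naturality and \eqref{eq:linear}, an $\sA$-transformation $\theta$ with
$\theta_X=u$ must satisfy
\begin{equation}\label{eq:theta}
\theta_F\circ Sa=S'a\circ(1\cdot u^J)\qquad
\text{for all }a:M\cdot X^J\to F .
\end{equation}
By \eqref{eq:expand}, the cases $a=\iota_J$ define a unique morphism
$\theta_F$. They imply all other cases, since $a=\iota_J\circ(b\cdot1)$ for
some~$b$.

Now take $a=v\circ\iota_J$ for $v:F\to G$ to see that $\theta$ is natural. Take
$a=\iota_J\otimes\iota_K$ to get $\theta_{F\otimes G}=\theta_F\otimes\theta_G$.
Take $a=\id$ to get $\theta_{c(M)}=\id$ (in particular on the unit object) and
$\theta_X=u$. So $u$ extends to exactly one $\sA$-transformation. Together
with \ref{p:exist}, this shows that {\em $(\sQ,X)$ is the object classifier
over~$\sA$}.

\section{Algebrads and symmetric operads}\label{s:main}

\zeropoint\point
Fix an $\sA$-functor $T:\sQ\to\sQ$ and put $P:=TX$. We are going to match
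algebrad structures on $T$ with operad structures on~$P$. For
$\bJ=(J_k)_{k\in K}$ write
$\iota_\bJ:=\bigotimes_k\iota_{J_k}:P[\bJ]\cdot X^{|\bJ|}\to P^K$.

\point\label{p:data} (The data.)
By \ref{p:ff} and \eqref{eq:yoneda}, an $\sA$-transformation
$\varepsilon:\Id\to T$ amounts to a morphism $e:\Unit\to P(*)$, with
$\varepsilon_X=\br e$.

Similarly, $\mu:T^2\to T$ amounts to $m:=\mu_X:TP\to P$. By \eqref{eq:expand},
$m$ amounts to a cocone
\[
g_K:=m\circ T\iota_K:P(K)\cdot P^K\to P,\qquad K\in\BB .
\]
Apply \eqref{eq:expand} again, now with $S=\Id$, and use~\ref{p:mono}. A single
morphism $g_K$ amounts to a system of morphisms
$\gamma_\bJ:P(K)\otimes P[\bJ]\to P(|\bJ|)$, natural in $\bJ\in\BB^K$, through
the rule
\begin{equation}\label{eq:gamma}
g_K\circ(1\cdot\iota_\bJ)=\br{\gamma_\bJ}.
\end{equation}
The cocone condition on the $g_K$, composed with $1\cdot\iota_\bJ$, is
naturality of $\gamma$ under reindexing along bijections of~$K$. Therefore
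{\em pairs $(\mu,\varepsilon)$ correspond bijectively to pairs $(\gamma,e)$
satisfying\/}~O1).

Since $\br b=\iota\circ(b\cdot1)$, for any $b:M\to P(K)$ and
$b_k:M_k\to P(J_k)$ we have
\begin{equation}\label{eq:dict}
m\circ T\br b=g_K\circ(b\cdot1),\qquad
g_K\circ\bigl(b\cdot\tens_k\br{b_k}\bigr)=
\bigl\langle\gamma_\bJ\circ(b\otimes\tens_kb_k)\bigr\rangle .
\end{equation}

\point\label{p:assoc} (Associativity.)
By \ref{p:ff}, the law $\mu\circ T\mu=\mu\circ\mu T$ holds if and only if it
holds at $X$, where it reads $m\circ Tm=m\circ\mu_P$. Put
\[
t_\bJ:=T\iota_K\circ(1\cdot\iota_\bJ):
(P(K)\otimes P[\bJ])\cdot X^{|\bJ|}\to TP ,
\]
so that $m\circ t_\bJ=\br{\gamma_\bJ}$. The morphisms
$Tt_\bJ=T^2\iota_K\circ(1\cdot\bigotimes_kT\iota_{J_k})$, for all $K$
and~$\bJ$, are jointly epimorphic, by \eqref{eq:expand} for $S=T^2$ and $S=T$.
We evaluate both sides of the law on them, using \eqref{eq:dict} for the first
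and \eqref{eq:theta} with $\theta=\mu$, $a=\iota_K$ for the second:
\begin{align}
m\circ Tm\circ Tt_\bJ&=m\circ T\br{\gamma_\bJ}
 =g_{|\bJ|}\circ(\gamma_\bJ\cdot1),\label{eq:left}\\
m\circ\mu_P\circ Tt_\bJ
 &=g_K\circ(1\cdot m^K)\circ\bigl(1\cdot\tens_kT\iota_{J_k}\bigr)
 =g_K\circ\bigl(1\cdot\tens_kg_{J_k}\bigr).\label{eq:right}
\end{align}
These are morphisms $(P(K)\otimes P[\bJ])\cdot P^{|\bJ|}\to P$. Compose them
with the jointly epimorphic family $1\cdot\iota_\bI$, $\bI\in\BB^{|\bJ|}$. By
\eqref{eq:gamma} and \eqref{eq:dict} they become, respectively,
\[
\bigl\langle\gamma_\bI\circ(\gamma_\bJ\otimes1)\bigr\rangle
\qquad\text{and}\qquad
\bigl\langle\gamma_{(|\bI_k|)_{k\in K}}\circ
(1\otimes\tens_k\gamma_{\bI_k})\bigr\rangle .
\]
Thus {\em $\mu$ is associative if and only if\/ {\rm O3)} holds}.

\point\label{p:unit} (Units.)
At $X$ the two unit laws read $m\circ T\br e=\id_P$ and
$m\circ\varepsilon_P=\id_P$. They may be tested on the morphisms
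$\iota=\br\id$. By \eqref{eq:dict} and \eqref{eq:theta},
\begin{align*}
m\circ T\br e\circ\iota_J&=g_*\circ(e\cdot\iota_J)
 =\br{\gamma_{(J)}\circ(e\otimes1)},\\
m\circ\varepsilon_P\circ\iota_K&=g_K\circ(1\cdot\br e^K)
 =\br{\gamma_{(*)_{k\in K}}\circ(1\otimes e^K)} .
\end{align*}
Thus {\em the unit laws hold if and only if\/ {\rm O2)} holds}.

\point\label{p:mor} (Morphisms.)
Let $T$ and $T'$ be algebrads. An $\sA$-transformation $\theta:T\to T'$ amounts
to $u:=\theta_X:P\to P'$. It preserves units if and only if $u_*\circ e=e'$. It
preserves multiplication if and only if $u\circ m=m'\circ\theta_{P'}\circ Tu$,
and this may be tested on the jointly epimorphic family~$t_\bJ$. The left side
gives $\br{u_{|\bJ|}\circ\gamma_\bJ}$. By \eqref{eq:theta} with
$a=u\circ\iota_K$ and \eqref{eq:dict}, the right side gives
\[
g'_K\circ\bigl(u_K\cdot\tens_k\br{u_{J_k}}\bigr)=
\bigl\langle\gamma'_\bJ\circ(u_K\otimes\tens_ku_{J_k})\bigr\rangle .
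\]
So $\theta$ is a morphism of algebrads exactly when $u$ is a morphism of operads.

Finally, by \ref{p:exist} every object of $\sQ$ is isomorphic to some $TX$.
Hence by \ref{p:data}--\ref{p:unit} every operad is isomorphic to one coming
from an algebrad. We have proved:

\begin{Th}\label{th:main}
For every vectoid $\sA$, the functor $(T,\mu,\varepsilon)\mapsto(TX,\gamma,e)$
is an equivalence from the category of $\sQ_o$-algebrads over $\sA$ to the
category of symmetric operads in~$\sA$.
\end{Th}

\point (Hypotheses.)
Conditions V3)--V6) served only to show that $\sQ$ is a vectoid and that
$\sA$-functors have right adjoints. If they are omitted from all the
definitions, the same proof works for any cocomplete $\otimes$-category $\sA$
whose tensor product is cocontinuous in each argument.

\point\label{p:hist} (Earlier work.)
Operads were first described as monoids for a composition product by
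Kelly~\cite{Kelly}, who built the product from coends and proved its
associativity directly; see \cite{MZZ} for a detailed account and a variant.
The shortest approach known to us derives the product from the universal
property of~$\sQ$. Kelly attributes it to Carboni in the note preceding
\cite{Kelly}. Versions of it appear in \cite{BD,Trimble,Du,GJ}, and for
$\infty$-operads in \cite{Arakawa,Zetto}.

That universal property is common to this approach and to ours. It is a case
of the theorem of Im and Kelly \cite{IK} on Day convolution, and
Section~\ref{s:class} merely proves it in the language of Joyal's
species~\cite{Joyal}. We also borrow two familiar ideas: reading operad axioms
off a monad (cf.\ \cite[1.1]{Fresse}), and describing a monad by the extension
operation $a\mapsto\mu\circ Ta$ (cf.~\cite{Manes}).

The simplification lies in what follows the universal property. Transport of
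structure shows that a composition product exists, but does not yet compare
its monoids with classical operads. For that one computes the product, by
means of induction from and quotients by symmetric groups. One then expresses
the transported associativity and unit constraints through this formula, and
unwinds the monoid axioms. In \cite[5.12--5.13]{Du} the formula is obtained,
and the outcome of the remaining steps is stated without calculation. In
Section~\ref{s:main} there is no product formula and there are no such
constraints to identify. Colimits over $\BB$ enter only through their cocones,
and the comparison is carried out in full from \eqref{eq:expand}
and~\eqref{eq:theta}.

\end{document}
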